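\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{The local structure of almost K\"ahler manifolds satisfying the third Gray condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\pf}[1][Proof]{\par\noindent{\bf #1} :\\}
\newcommand{\qed}{\ $\blacksquare$\par\medskip}
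\begin{document}
\maketitle

\begin{abstract}
We show that near every point an almost K\"ahler manifold satisfying Gray's third curvature condition is a product of twistor spaces of negative quaternion-K\"ahler manifolds, flag domains of depth two, and one special factor. The image of the torsion of the special factor is tangent to a foliation with flat leaves. When its K\"ahler nullity is integrable, this factor comes from a holomorphic map into the Siegel space. We deduce the local classification in dimension six, the local classification for Gray's second condition in all dimensions, and that complete Einstein manifolds satisfying the third condition are K\"ahler.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $(M^{2n},g,J)$ be almost K\"ahler: $J$ is a $g$-orthogonal almost complex structure and $\omega=g(J\cdot,\cdot)$ is symplectic. Much of the work on such manifolds has been guided by Goldberg's conjecture \cite{Go} that the compact Einstein ones are K\"ahler. Sekigawa \cite{Se} confirmed this for non-negative scalar curvature. In dimension at least six compactness cannot be weakened to completeness \cite{ADM}, and non-K\"ahler Ricci-flat examples exist locally \cite{NP,Ar,CN}.

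We consider Gray's class $\AK_3$ \cite{Gr}, in which the Riemannian curvature tensor is $J$-invariant, and its subclass $\AK_2$. In dimension four, $\AK_3$ was classified on a dense open set by Apostolov, Armstrong and Dr\u aghici \cite{AAD}, after Armstrong's treatment of the Einstein case \cite{Ar}. In higher dimensions the closest work is that of Nagy. He showed in \cite{N3} that on a dense open set an $\AK_3$-manifold is locally the product of a strict manifold with parallel torsion and a \emph{special} one. He showed in \cite{N1,N2} that $\AK_2$-manifolds have parallel torsion. These papers leave both factors in \cite{N3} unclassified.

Our purpose is to determine these factors. Let $T$ be the torsion of the first canonical Hermitian connection $D$, and $R$ its curvature. Inside $E=T^{1,0}M$ let $H$ be the K\"ahler nullity and $\V=H^\perp$. The manifold is \emph{special} if $T(\V,\V)=0$, which is equivalent to the definition in \cite{N3}. Three families of models occur; they are described in section 2.
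\begin{itemize}
\item[(A)] Twistor spaces of quaternion-K\"ahler manifolds of negative scalar curvature, with the almost K\"ahler structure of \cite{DM,AGI}. In dimension four the base is understood to be Einstein and half conformally flat.
\item[(B)] Flag domains of depth two. These are $3$-symmetric spaces of non-compact simple Lie groups.
\item[(C)] Siegel fibrations $B\times_f\R^{2k}$, where $f$ is a holomorphic map from a K\"ahler manifold $B$ into the Siegel space. The case $k=0$ gives the K\"ahler manifolds.
\end{itemize}

\begin{teo}\label{main}
Every point of an $\AK_3$-manifold has a neighbourhood isomorphic to a product $M_1\times\dots\times M_r\times M_0$, where $M_1,\dots,M_r$ are open subsets of manifolds of type (A) or (B), and $M_0$ is a special $\AK_3$-manifold. Every such product is in $\AK_3$.
\end{teo}

\begin{teo}\label{special}
Let $M$ be a connected special $\AK_3$-manifold, and $M'$ the dense open set where $\V$ has maximal rank.\\
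(i) On $M'$ we have $R(\V,\bar\V)=0$, and $\V$ defines a foliation with flat K\"ahler leaves.\\
(ii) If the K\"ahler nullity is integrable on $M'$, then $M$ is a Siegel fibration near each of its points. This is the case as soon as $X\mapsto T(X,\cdot)$ is injective at one point.\\
(iii) Every Siegel fibration is a special $\AK_3$-manifold.
\end{teo}

In dimension four the hypothesis of (ii) always holds, and we recover the local theorem of \cite{AAD}, now at every point. One might expect (A), (B) and (C) to account for all of $\AK_3$. This is false, even for complete metrics, and in dimension six we can list everything that is missing.

Let $t(z)>0$ be a smooth function on a domain in $\C$ such that $\alpha^2:=(\log t)_{z\bar z}-t^2$ is positive. Put
$$\ell=\log(\alpha\sqrt t),\quad a=\tfrac12(\bar\partial-\partial)\log t,\quad b=(\bar\partial-\partial)\ell,\quad \rho=2\ell_{z\bar z}+\alpha^2 .$$
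Let $k(z)$ be a smooth real function, and $h(z,u)$ a smooth function which is holomorphic in $u$. In complex coordinates $(z,u,v)$ set
\begin{equation}\label{six}
\begin{aligned}
\varphi&=dv+va+\alpha u\,dz-t\bar v\,d\bar z,\\
\psi&=du+ub-\alpha v\,d\bar z+\overline{h_u}\,dz,\\
w&=k-\rho|u|^2-|h_u|^2+2\operatorname{Re}(h_z+\ell_zuh_u).
\end{aligned}
\end{equation}
Where $w>0$, we declare $(\sqrt w\,dz,\psi,\varphi)$ to be a unitary coframe of type $(1,0)$.

\begin{teo}\label{dimsix}
On a dense open set, a six-dimensional $\AK_3$-manifold is locally isomorphic to a twistor space, to the flag domain $SU(2,1)/T^2$, to a Siegel fibration, or to a structure \eqref{six}. All of these are in $\AK_3$. The family \eqref{six} contains complete manifolds which are nowhere locally Siegel fibrations.
\end{teo}

The first corollary settles the classification problem left open in \cite{N2}. The second proves Goldberg's conjecture in $\AK_3$, in all dimensions and with completeness in place of compactness.

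\begin{coro}\label{ak2}
An almost K\"ahler manifold is in $\AK_2$ if and only if it is locally a product of manifolds of types (A), (B) and a Siegel fibration with $\nabla df=0$.
\end{coro}

\begin{coro}\label{einstein}
A connected Einstein $\AK_3$-manifold which is not K\"ahler is special, Ricci-flat and incomplete.
\end{coro}

One case remains without an explicit normal form: special manifolds of dimension at least eight whose K\"ahler nullity is not integrable. For these we prove theorem \ref{special}, (i) and the restrictions in proposition \ref{flat}.

The differential identities of section 3 are essentially those of \cite{N1,N3}, in complex notation. We reprove them, and no theorem of those papers is assumed. Theorem \ref{main} is the counterpart of Nagy's description of nearly K\"ahler manifolds \cite{N0}. The homogeneous models are not new; see \cite{WG,MN} for the structure of $3$-symmetric spaces.

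Section 2 fixes notation and describes the models, and section 3 draws the first consequences of Gray's condition. In section 4 we average the curvature at a point to obtain a Lie algebra, whose structure leads to theorem \ref{main}. Special manifolds are treated in section 5, dimension six in section 6 and Einstein metrics in section 7.

\section{Preliminaries}
Manifolds are connected and tensors are extended complex linearly. Capital letters denote vectors in $E$. We write $\ip XY=g(X,\bar Y)$, and $\sigma$ denotes a cyclic sum.

The canonical connection is $D=\nabla+\eta$, where $\nabla$ is the Levi-Civita connection and $\eta_x=\frac12(\nabla_xJ)J$. It is the only Hermitian connection with $T(E,\bar E)=0$. It satisfies $D_{\bar Z}X=[\bar Z,X]^{1,0}$ and $T(X,Y)=-[X,Y]^{0,1}$. For $N(X,Y,Z)=g(T(X,Y),Z)$ we have
\begin{equation}\label{cyc}
\sigma N(X,Y,Z)=0,\qquad g(\eta_ZX,Y)=-N(X,Y,Z),\qquad \eta_Z\bar E=0 .
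\end{equation}
Our convention is $R(x,y)=[D_x,D_y]-D_{[x,y]}$, which is opposite to that of \cite{N3}. The Bianchi and Ricci identities are
\begin{gather*}
\sigma R(x,y)z=\sigma\big[T(T(x,y),z)+(D_xT)(y,z)\big],\\
\sigma\big[(D_xR)(y,z)+R(T(x,y),z)\big]=0,\qquad
D^2_{x,y}-D^2_{y,x}=R(x,y)-D_{T(x,y)} .
\end{gather*}
The Riemannian curvature is
\begin{equation}\label{Rg}
R^g(x,y)=R(x,y)+[\eta_x,\eta_y]-(D_x\eta)_y+(D_y\eta)_x-\eta_{T(x,y)} .
\end{equation}
In particular
\begin{align}
g(R^g(X,\bar Y)Z,W)&=-(D_{\bar Y}N)(Z,W,X),\label{G3}\\
g(R^g(X,Y)Z,W)&=(D_XN)(Z,W,Y)-(D_YN)(Z,W,X).\label{G2}
\end{align}
The class $\AK_3$ is defined by the vanishing of \eqref{G3}, and $\AK_2$ by the vanishing of both \eqref{G3} and \eqref{G2}.

\medskip\noindent{\bf Flag domains.}
Let $\g$ be a real form of a complex simple Lie algebra, with Killing form $\B$. A \emph{depth two grading} is a grading $\g^\C=\g_{-2}\oplus\dots\oplus\g_2$ such that $\g_1,\g_2\neq0$, $\bar\g_j=\g_{-j}$, and $(-1)^j$ is a Cartan involution.

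The top component $\g_2$ is an irreducible $\g_0$-module, and it generates $\g^\C$ under the negative part. Also $\g_1\oplus\g_{-1}$ generates $\g^\C$ as an algebra. Hence $[\g_1,\g_1]=\g_2$ and $[\g_{-1},\g_2]=\g_1$. By duality with respect to $\B$,
\begin{equation}\label{nondeg}
\begin{aligned}
y\in\g_{-1}\oplus\g_2,\ [y,\g_{-1}]=0&\ \Longrightarrow\ y=0,\\
y\in\g_{-1},\ [y,\g_2]=0&\ \Longrightarrow\ y=0 .
\end{aligned}
\end{equation}
Let $\kk=\g\cap\g_0$, and let $i\zeta$ be a central element of $\kk$ such that $\operatorname{ad}\zeta$ is positive on $\g_1$. A \emph{flag domain of depth two} is the space $G/K$ with
$$E=\g_1\oplus\g_{-2},\qquad \ip XY=\B([\zeta,X],\bar Y).$$
Its K\"ahler form is the Kirillov form of $i\zeta$, hence closed. The canonical connection of the reductive space has $T(E,\bar E)=0$, so it is $D$. Thus $DN=0$.

\medskip\noindent{\bf Twistor spaces.}
Take $\g=\spp(m,1)$ and $K=U(1)Sp(m)$. Let $\mathcal P$ be the $Sp(1)Sp(m)$-structure of a quaternion-K\"ahler manifold with the scalar curvature of $\mathbb HH^m$. The solder form and the Levi-Civita connection combine into a $\g$-valued form $\varpi$ on $\mathcal P$, and $d\varpi+\frac12[\varpi,\varpi]$ takes values in $\spp(m)\subset\kk$. Therefore the twistor space $\mathcal P/K$ inherits from $G/K$ an almost K\"ahler structure with the same constant torsion. Again $DN=0$.

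\medskip\noindent{\bf Siegel fibrations.}
The Siegel space $\mathcal S_k$ is the set of complex structures $j$ on $\R^{2k}$ compatible with the standard symplectic form $\omega_0$. We give it the complex structure for which $j\mapsto\ker(j-i)\subset\C^{2k}$ is holomorphic. For $B$ K\"ahler and $f:B\to\mathcal S_k$ holomorphic, $B\times_f\R^{2k}$ is the manifold $B\times\R^{2k}$ with
$$\omega=\omega_B+\omega_0,\qquad J_{(p,x)}=J_B\oplus f(p).$$

\begin{lema}\label{siegel}
A Siegel fibration is a special $\AK_3$-manifold, and the bundle $F=\ker(f-i)$ tangent to the fibres is $D$-parallel. Moreover $DN=0$ if and only if $\nabla df=0$.
\end{lema}
\pf
Let $X_p$ be holomorphic coordinate fields on $B$. Let $V_i$ be a holomorphic frame of $F$ over $B$, regarded as translation invariant vertical fields. All these fields commute with all their conjugates, so they are annihilated by $D_{\bar Z}$. Thus $F$ and $F^\perp$ are preserved by every $D_{\bar Z}$, and so are parallel.

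Up to skew-symmetry, the only non-zero components of $N$ are
$$N(X_p,V_i,V_j)=-i\,\omega_0(\partial_pV_i,V_j).$$
They are holomorphic functions on $B$, so $D_{\bar Z}N=0$. Also $\V\subset F$ and $T(F,F)=0$.

Finally, these components are a constant multiple of $df$, under the identification $f^*T^{1,0}\mathcal S_k=S^2F^*$. The connection $D$ is pulled back from the Chern connections of $T^{1,0}B$ and $F$. This gives the last claim.\qed

\section{The third Gray condition}
From now on $M$ is in $\AK_3$.

\begin{lema}\label{ids}
For all $X,Y,Z$ in $E$:\\
(i) $D_{\bar Z}N=0$ and $R(X,Y)=0$;\\
(ii) $R(Y,\bar Z)X-R(X,\bar Z)Y=T(T(X,Y),\bar Z)$;\\
(iii) $\sigma(D_XT)(Y,Z)=0$;\\
(iv) $\sigma R(X,T(Y,Z))=0$;\\
(v) $(D_XR)(Y,\bar Z)=(D_YR)(X,\bar Z)$;\\
(vi) $D_{T(\bar X,\bar Y)}N=0$.
\end{lema}
\pf
The first part of (i) is \eqref{G3}. The $\bar E$-component of the first Bianchi identity on $(X,Y,\bar Z)$ is $R(X,Y)\bar Z=(D_{\bar Z}T)(X,Y)$, which completes (i). Its $E$-component is (ii). The same identity on $(X,Y,Z)$ gives (iii). The second Bianchi identity on these two triples gives (v) and (iv). For (vi), apply the Ricci identity to $N$ in the directions $\bar X,\bar Y$.\qed

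By \eqref{cyc}, $H=\{Z:N(\cdot,\cdot,Z)=0\}$ and $\V$ is spanned by $T(\bar E,\bar E)$. Moreover $T(H,H)=0$, and $H$ contains
$$H_0=\{X:T(X,\cdot)=0\}.$$
For $X\in H$ define $\gamma_X:\V\to\bar\V$ by $\gamma_XV=T(X,V)$. The form $\gamma_X(V,W)=g(\gamma_XV,W)$ is symmetric, again by \eqref{cyc}. Let $\Sigma=\{\gamma_X:X\in H\}$.

\begin{lema}\label{nodal}
Each of $H$ and $H_0$ has minimal rank outside a closed set of Hausdorff dimension at most $2n-2$.
\end{lema}
\pf
We use B\"ar's theorem \cite{Ba}: on a connected $m$-manifold, the zero set of a non-trivial solution of a Dirac equation with a smooth zeroth order term has Hausdorff dimension at most $m-2$. A tensor annihilated by all $D_{\bar Z}$ solves such an equation, for a twisted operator $\bar\partial+\bar\partial^*$. Apply this to the highest non-zero exterior powers of the maps $Z\mapsto N(\cdot,\cdot,Z)$ and $X\mapsto N(X,\cdot,\cdot)$.\qed

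We work on the dense open set $M'$ where $H$ has minimal rank. By (i) and (vi), $T$ is parallel in the directions of $\V\oplus\bar\V$, and hence so are $\V$, $H$, $H_0$ and $\Sigma$. It follows that $\V\oplus\bar\V$ is tangent to a foliation. It also follows that for $V,W\in\V$ the operator $R(V,\bar W)$ annihilates $T$ and preserves $\V$ and $H$. From (i), (iii) and (vi) we obtain
\begin{equation}\label{hol}
D_{\bar Z}H\subset H,\qquad D_Z\V\subset\V,\qquad (D_ZT)(V,W)=0\qquad(Z\in E,\ V,W\in\V).
\end{equation}

\begin{lema}
For $X\in H$, $U,V,W\in\V$ and $s\in\Sigma$,
\begin{gather}
R(X,\bar W)U=R(U,\bar W)X+T(T(U,X),\bar W),\label{mixed}\\
R(V,sW)U-R(W,sV)U=T(T(V,W),sU).\label{key}
\end{gather}
\end{lema}
\pf
The first formula is (ii). By (iv), $R(X,T(V,W))=R(V,\gamma_XW)-R(W,\gamma_XV)$. Apply both sides to $U$ and take $\V$-components. On the left use \eqref{mixed}, noting that the first term on its right hand side lies in $H$.\qed

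\section{An algebraic decomposition}
Fix a point of $M'$. Let $K$ be the image in $U(\V)$ of the identity component of the group of unitary maps of $E$ preserving $N$. It is compact and it preserves $\Sigma$.

The restriction of $R$ to $\V$ takes values in $\kk^\C$. Let $R^0$ be its average over $K$. Lemma \ref{ids}, (ii) and (iv), restricted to $\V$, and formula \eqref{key} are $K$-invariant affine conditions on the curvature. So $R^0$ satisfies them too.

Let $\m$ be the real space with $\m^\C=\V\oplus\bar\V$. Following Nomizu \cite{No}, we define a bracket on $\g=\kk\oplus\m$ by the bracket of $\kk$, its action on $\m$, and
$$[x,y]=-T(x,y)-R^0(x,y)\qquad(x,y\in\m).$$
The Jacobi identity follows from (ii), (iv) and the $K$-invariance of $T$ and $R^0$.

Giving $\kk^\C,\V,\bar\V$ the degrees $0,1,2$ makes $\g^\C$ a $\mathbb Z_3$-graded algebra. Let $\vartheta$ be the corresponding automorphism of $\g$. By \eqref{cyc} the form $\omega$, extended by zero, is a $2$-cocycle on $\g$, and its kernel is $\kk$. Formula \eqref{key} becomes
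\begin{equation}\label{keyL}
[[V,W],sU]=-[c,U],\qquad\text{where } c=[V,sW]+[sV,W]\in\kk^\C .
\end{equation}

\begin{lema}\label{levi}
We have $\g=\g^1\oplus\dots\oplus\g^r\oplus(\lf'\ltimes\n)$, with $\vartheta$-invariant and $\omega$-orthogonal summands, where:\\
(i) each $\g^i$ is the algebra of a flag domain of depth two, with $\V_i=\V\cap(\g^i)^\C$ as its space $E$ and with the given metric;\\
(ii) $\n\subset\m$ is an abelian ideal;\\
(iii) $\lf'$ is reductive, its simple ideals are $\vartheta$-invariant, and $\V_b=\V\cap\lf'^{\,\C}$ satisfies $[\V_b,\V_b]=0$.
\end{lema}
\pf
Let $\n=[\g,\operatorname{rad}\g]$. This ideal is $\vartheta$-invariant and consists of ad-nilpotent elements, and $\g/\n$ is reductive. Since $\kk$ acts faithfully on $\m$ by skew-symmetric maps, $\n\cap\kk=0$. So $\n$ is a $J$-invariant subspace of $\m$.

We next use an argument familiar from symplectic nilmanifolds \cite{BG}. The centre of $\n$ is $J$-invariant, and by the cocycle identity it is $\omega$-orthogonal to $[\n,\n]$. It therefore meets $[\n,\n]$ trivially. As $\n$ is nilpotent, $[\n,\n]=0$.

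The cocycle identity also shows that the $\omega$-orthogonal $\lf$ of $\n$ is a subalgebra. Thus $\g=\lf\ltimes\n$, with $\lf\supset\kk$ reductive. The centre and the simple ideals of $\lf$ are mutually $\omega$-orthogonal, so $\kk$ is the sum of its intersections with them.

Let $\mathfrak s$ be a simple ideal of $\lf$ not contained in $\kk$. By Whitehead's lemma $\omega=\B(i\zeta,[\cdot,\cdot])$ on $\mathfrak s$, for some non-zero $i\zeta\in\mathfrak s$. The centraliser of $i\zeta$ in $\mathfrak s$ is $\kk\cap\mathfrak s$. It is non-zero and fixed by $\vartheta$, so $\vartheta\mathfrak s=\mathfrak s$. It is compactly embedded and contains a Cartan subalgebra of $\mathfrak s$. Hence $\mathfrak s^\C$ is simple and $\V\cap\mathfrak s^\C$ is a sum of root spaces.

For a root vector $X\in\V$ with root $\beta$ we have $|X|^2=\beta(\zeta)\B(X,\bar X)$. So $\beta(\zeta)>0$ if $\beta$ is non-compact, and $\beta(\zeta)<0$ if $\beta$ is compact. Let $\g_1$ and $\g_{-2}$ be the sums of the non-compact and of the compact root spaces in $\V\cap\mathfrak s^\C$. Let $\g_{-1},\g_2$ be their conjugates, and $\g_0=(\kk\cap\mathfrak s)^\C$.

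Together, $\vartheta$ and the Cartan involution show that this is a grading modulo $6$ with nothing in degree $3$. The sign of $\zeta$ excludes a non-zero bracket $\g_2\times\g_2\to\g_{-2}$. So it is a $\mathbb Z$-grading. If $\g_1$ or $\g_2$ vanishes, then $\V\cap\mathfrak s^\C$ is abelian. We put these ideals, those contained in $\kk$, and the centre into $\lf'$. The remaining ideals are the $\g^i$.

Finally, $\operatorname{ad}\V_i$ maps $\V\cap\n^\C$ into $\bar\V\cap\n^\C$, and maps the latter into $\kk^\C\cap\n^\C=0$. So $[\V_i,\V_i]=\bar\V_i$ acts trivially on $\n^\C$. By simplicity so does $\g^i$.\qed

Write $\V_s=\bigoplus\V_i$, $\V_\n=\V\cap\n^\C$ and $\V'=\V_b\oplus\V_\n$. We now bring in the directions of $H$.

\begin{pro}\label{alg}
We have $T(H,\V_s)=0$ and $T(\V',\V')=0$. Consequently $T(\V,\V)$ spans $\bar\V_s$, and $N$ is the sum of its restrictions to $\V_s$ and to $\V_s^\perp$.
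\end{pro}
\pf
Fix $i$. The grading element of $\g^i$ is central in $\kk^\C$. It acts on $\V$ with eigenvalues $1,-2$ on $\V_i$ and $0$ elsewhere, and it preserves $\Sigma$. So it suffices to consider $s\in\Sigma$ homogeneous, of degree $d$ say.

Let $y\in\bar\V_i=[\V_i,\V_i]$ have degree $j\in\{-1,2\}$. The map $U\mapsto[y,sU]$ has degree $j+d$. By \eqref{keyL} it is the action of an element of $\kk^\C$, so it vanishes unless $j+d=0$.

If $d\ne1$, take $j=-1$. Then \eqref{nondeg} shows that $sU$ has no component in $\bar\V_i$, which by symmetry means $s\V_i=0$. If $d=1$, take $j=2$. Then \eqref{nondeg} gives $s(\cdot,\g_1)=0$. But a form of degree $1$ can only pair $\g_1$ with $\g_{-2}$, so $s=0$. This proves $T(H,\V_s)=0$, and hence $s\V\subset\bar\V'$ for all $s\in\Sigma$.

It remains to show that $x=[V,W]$ vanishes for $V\in\V_b$ and $W\in\V_\n$. Since $\kk\cap\n=0$, the element $c$ of \eqref{keyL} lies in $[\V_b,\bar\V_b]$. For $U\in\V_b$ the two sides of \eqref{keyL} lie in $\n^\C$ and in $\V_b$ respectively. So $c$ acts trivially on $\V_b$.

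In each simple ideal of $\lf'$ not contained in $\kk$, the degree zero part acts faithfully on the degree one part. Hence $c=0$, and $[x,sU]=0$ for all $s\in\Sigma$ and $U\in\V$.

Now $\bar\V$ is spanned by the vectors $sU$ together with $T(\V,\V)\subset\bar\V_s\oplus\bar\V_\n$. Since $x\in\n^\C$ commutes with the latter space, $[x,\bar\V]=0$. The cocycle identity on $(x,\bar V,\bar W)$ gives $\omega(\bar x,x)=0$, so $x=0$.\qed

\begin{pro}\label{split}
The distribution $\V_s$ extends to a $D$-parallel subbundle over all of $M$. Near every point $M=M_s\times M_0$, where $M_0$ is special, and on $M_s$ we have $DN=0$ and $T(E,E)$ spans $\bar E$.
\end{pro}
\pf
First work on the dense open subset of $M'$ where $\V_s$ has locally constant rank. For $V,W$ in $\V$, \eqref{hol} gives
$$D_Z(T(V,W))=T(D_ZV,W)+T(V,D_ZW)\in\bar\V_s .$$
So $D_{\bar Z}\V_s\subset\V_s$. Using this and $D_{\bar Z}N=0$, we find $D_{\bar Z}(T(V,W))\in\bar\V_s$ for $V,W$ in $\V_s$. So $D_Z\V_s\subset\V_s$ as well. Thus $\V_s$ is parallel, and by \eqref{hol} so is the restriction of $N$ to it.

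The tensor $T(T(X,Y),T(Z,W))$ depends only on this restriction, and its values span $\V_s$. It is smooth on $M$ and parallel on a dense set, hence parallel everywhere. The span of its values is the required extension.

By continuity $N$, and therefore $\eta$, splits along $\V_s\oplus\V_s^\perp$ on all of $M$. So the splitting is $\nabla$-parallel and gives a local product of almost K\"ahler manifolds.\qed

To study $M_s$ we compare its curvature with the average $R^0$. By lemma \ref{ids}, (ii), the difference is a K\"ahler curvature tensor, and the next lemma shows that there is little room for it.

\begin{lema}\label{rigid}
Consider a flag domain of depth two for which $\kk$ is the algebra of all skew-Hermitian maps of $E$ annihilating $N$. Let $\mathcal R$ be the space of K\"ahler curvature tensors on $E$ with values in $\kk$. If $\mathcal R\ne0$, then $\g=\spp(m,1)$ and $\kk=\mathfrak u(1)\oplus\spp(m)$. In that case the elements of $\mathcal R$ take values in $\spp(m)$ and vanish when one argument is in $\g_{\pm2}$.
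\end{lema}
\pf
The values of the elements of $\mathcal R$ span an ideal $\h\subset\kk$. Decompose $E=W_0\oplus W_1\oplus\dots\oplus W_q$ orthogonally, with $W_0$ a trivial $\h$-module and the other summands irreducible and non-trivial.

By the K\"ahler symmetries, an element of $\mathcal R$ vanishes unless its four arguments belong to the same $W_j\oplus\bar W_j$, with $j\ge1$. Hence $\h=\bigoplus\h_j$, where $\h_j$ acts non-trivially on $W_j$ only. In particular each $W_j$ is $K$-invariant.

By Schur's lemma $W=W_1$ lies in $\g_1$ or in $\g_{-2}$. In the second case $\h_1$ would act trivially on $\g_1$, hence on $\g_2=[\g_1,\g_1]$ and on its conjugate, which is absurd. So $\g_1=W\oplus W'$, with $\h_1$ acting trivially on $W'$ and on $\g_{\pm2}$. It follows that $[W,W']=0$ and $\B(W,\bar W')=0$. The second relation and the $K$-invariance of $W$ give $\B(\g_0,[W,\bar W'])=0$, that is $[W,\bar W']=0$.

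The forms $\B(V,[\cdot,\cdot])$ on $W$, for $V\in\g_{-2}$, are $\h_1$-invariant. So $\dim[W,W]\le1$, and equality holds by \eqref{nondeg}. As $\g_2$ is irreducible, $\g_2=[W,W]$. The Jacobi identity now gives $[\g_2,\bar W']=0$, so $W'=0$ by \eqref{nondeg}.

Thus $\g_2$ is a line and $\g_1$ is $\h$-irreducible. By Schur's lemma the invariant $2$-form on $\g_1$ has unitary stabiliser $Sp(m)$, where $2m=\dim_\C\g_1$. For $V\in\g_{-2}$, both $N(\cdot,\cdot,V)$ and $N(V,\cdot,\cdot)$ are multiples of this form. Therefore $\kk=\mathfrak u(1)\oplus\spp(m)$ and $\h\subset\spp(m)$.

The maximal compact subalgebra of $\g$ is then $\spp(1)\oplus\spp(m)$, acting in the standard way on its complement $\mathfrak p=\mathbb H^m$. So $\g=\spp(m,1)$.\qed

\pf[Proof of theorem \ref{main}]
By proposition \ref{split} we may assume that $M=M_s$ and that $M$ is simply connected. Then $\V=\V_s=E$, so $\g=\bigoplus\g^i$, and the holonomy of $D$ lies in $K$. Each $\V_i$ is $K$-invariant, hence parallel, and $N$ splits along these subbundles. So $M$ is locally a product, and we may assume that $\g$ is simple.

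Let $\mathcal P$ be the $K$-structure preserved by $D$. Let $\varpi$ be the $\g$-valued form on $\mathcal P$ which is the sum of the connection form and the solder form. By the definition of the bracket,
$$d\varpi+\tfrac12[\varpi,\varpi]=R-R^0,$$
and at each frame the right hand side belongs to $\mathcal R$. If $\mathcal R=0$, this is the Maurer--Cartan equation, and $M$ is locally the flag domain $G/K$.

Otherwise lemma \ref{rigid} applies, and we use the standard descent argument for Cartan connections (see \cite{Ca}). The form $R-R^0$ vanishes on the kernel of the $\mathfrak p$-component $\varpi_{\mathfrak p}$. So this kernel is integrable, and the fields $\varpi^{-1}(\xi)$, for $\xi\in\spp(1)\oplus\spp(m)$, act on $\varpi$ by $-\operatorname{ad}\xi$.

Hence $\mathcal P$ is locally an open subset of an $Sp(1)Sp(m)$-structure over the leaf space. Its solder form is $\varpi_{\mathfrak p}$, and the rest of $\varpi$ is a torsion-free connection. The curvature of this connection is that of $\mathbb HH^m$ plus an $\spp(m)$-valued curvature tensor. The leaf space is therefore quaternion-K\"ahler with negative scalar curvature, and $M=\mathcal P/K$ is locally its twistor space.

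The converse holds because the models (A) and (B) have $DN=0$.\qed

\section{Special manifolds}
In this section $M$ is special and we work on $M'$. The leaves of $\V$ are K\"ahler, and $D$ restricts to their Levi-Civita connection. Let $R^\V$ be their curvature. The maps $\gamma_X$ have no common kernel in $\V$, and $H_0=\{X\in H:\gamma_X=0\}$.

As in \cite{N2,N3}, define $A_X:H\to\V$ by $A_XY=(D_XY)^\V$. Then $A_V=0$ for $V\in\V$, and $(D_{\bar X}V)^H=-A_X^*V$.

\begin{lema}\label{spec}
For $X,Y,Z\in H$ and $U,V,W\in\V$:\\
(i) $R(X,\bar W)U=R(U,\bar W)X=-A^*_{A_X^*W}U$;\\
(ii) $\gamma_YA_XZ=\gamma_XA_YZ$, and in particular $A_Y=0$ if $Y\in H_0$;\\
(iii) $\gamma_{A_Z^*U}V=\gamma_{A_Z^*V}U$;\\
(iv) $R^\V$ is parallel along $H\oplus\bar H$ for the projection of $D$ to $\V$.
\end{lema}
\pf
(i) The first equality is \eqref{mixed}, and it shows that the vector lies in $H$. In
$$D_XD_{\bar W}U-D_{\bar W}D_XU-D_{[X,\bar W]}U$$
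the first two terms lie in $\V$. Only the $\bar H$-component of $[X,\bar W]$ contributes to the $H$-component of the third, and it equals $-\overline{A_X^*W}$.

(ii) Pair lemma \ref{ids}, (iii), taken on $(X,Y,V)$, with $Z$. Then use the formula $(D_XN)(\cdot,\cdot,Z)=-N(\cdot,\cdot,A_XZ)$.

(iii) Differentiate $T(U,V)=0$ along $\bar Z$.

(iv) By (i), the four-tensor $R$ vanishes when one argument lies in $H\oplus\bar H$ and the other three in $\V\oplus\bar\V$. So on such arguments from $\V\oplus\bar\V$, the tensor $D_XR$ is the projected derivative of $R^\V$. By lemma \ref{ids}, (v) it is given by $(D_VR)(X,\cdot)$. This vanishes there, because $\V$ and $H$ are parallel along the leaves. The directions $\bar X$ follow by conjugation.\qed

The main step is the flatness of the leaves. In dimension four it amounts to the central result of \cite{AAD}.

\begin{lema}\label{leaves}
$R^\V=0$.
\end{lema}
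\pf
\emph{Step 1: the curvature is carried by lines.} Let $p=R(U,\bar U')$ with $U,U'\in\V$. By \eqref{key} and the pair symmetry of $R^\V$, the form $\gamma_X(pV,W)$ is symmetric in $V,W$. Since $p$ annihilates $N$,
\begin{equation}\label{weight}
\gamma_{pX}=-2\gamma_X\circ p .
\end{equation}
So $p|_\V$ belongs to the $*$-algebra
$$\mathfrak a=\{p\in\operatorname{End}\V:\ \Sigma\circ p\subset\Sigma,\ \Sigma\circ p^*\subset\Sigma\},$$
which is parallel along the leaves. For $p,q\in\mathfrak a$ and $s\in\Sigma$ we have
$$s(V,pqW)=s(pqV,W)=s(qV,pW)=s(V,qpW).$$
Hence $\mathfrak a$ is commutative.

Its joint eigenspaces are parallel along the leaves, and are mutually orthogonal for $g$ and for every $\gamma_X$. The curvature acts on each by scalars. By the K\"ahler symmetry, the leaves are then locally products of surfaces and a flat factor.

Suppose that $R^\V\neq0$, and restrict to an open set on which the number of curved surface factors is maximal. Let $V$ be a local unit section of the line $L$ tangent to one of them. Put $\varphi=\ip{\cdot}{V}$ and $\kappa=\ip{R(V,\bar V)V}{V}\ne0$. By lemma \ref{spec}, (iv) and the product structure, $L$ is parallel for the projected connection and $d\kappa$ is a combination of $\varphi$ and $\bar\varphi$.

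\emph{Step 2: structure equations.} There are a unit section $e$ of $H$ and a function $c\neq0$ such that $N(\cdot,\cdot,V)=c\,\theta\wedge\varphi$, where $\theta=\ip{\cdot}{e}$. The line $\C e$ is parallel along the leaves, and \eqref{weight} gives $R(V,\bar V)e=-2\kappa e$.

By lemma \ref{spec}, (ii) we have $\ip{A_XZ}{V}=\theta(X)\mu(Z)$ for a $1$-form $\mu$. Part (i) of that lemma gives $2\kappa\ip eY=\mu(e)\overline{\mu(Y)}$ for all $Y\in H$. So $\mu=\lambda\theta$ with $|\lambda|^2=2\kappa$.

With the imaginary forms $a=\ip{DV}{V}$ and $b=\ip{De}{e}$, we obtain $DV=a\otimes V-\bar\lambda\bar\theta\otimes e$ and
$$d\varphi=-a\wedge\varphi+\bar c\,\bar\theta\wedge\bar\varphi,\qquad
d\theta\equiv-b\wedge\theta+\bar\lambda\,\bar\theta\wedge\varphi .$$
Here $\equiv$ means equality on the span of $V,\bar V,e,\bar e$. The form $da=\ip{RV}{V}+|\lambda|^2\theta\wedge\bar\theta$ has type $(1,1)$. The equations $D_VN=0$ and $\ip{R(V,e)e}{V}=0$ read
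$$\big(dc-c(2a+b)\big)(V)=0,\qquad \big(d\lambda+\lambda(a-2b)\big)(V)=0 .$$
The second says that $\lambda$ is an antiholomorphic section of $L\otimes(\C e)^{-2}$ over the surface tangent to $L$. The operator $R(V,\bar V)$ acts on this bundle by $\kappa+4\kappa$. Therefore (compare \cite[Prop.~3.2]{N2})
\begin{equation}\label{liouville}
D^2_{V,\bar V}\log\kappa=5\kappa .
\end{equation}

\emph{Step 3: the contradiction.} Write $d\log\kappa=\nu\varphi+\bar\nu\bar\varphi$. Differentiating and using Cartan's lemma, we get
$$d\nu-\nu a+\bar\nu c\,\theta=q\varphi+r\bar\varphi,$$
with $r$ real. By \eqref{liouville}, $r=5\kappa$, so $dr(\bar e)=0$. Applying $d-a\wedge$ gives
\begin{multline*}
-\nu\,da+(d\bar\nu+\bar\nu a)\wedge c\theta+\bar\nu\big(dc-c(2a+b)\big)\wedge\theta+\bar\nu c\bar\lambda\,\bar\theta\wedge\varphi\\
\equiv(dq-2qa)\wedge\varphi+q\bar c\,\bar\theta\wedge\bar\varphi+dr\wedge\bar\varphi+rc\,\theta\wedge\varphi .
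\end{multline*}
Evaluation on $(\bar e,\bar V)$ gives $q\bar c=0$, so $q$ vanishes identically. Since $(d\bar\nu+\bar\nu a)(V)=r$, evaluation on $(e,V)$ then gives $-rc=rc$. This contradicts $rc\ne0$.\qed

\begin{pro}\label{flat}
For $V,W\in\V$ and $X,Y\in E$ we have $R(V,\bar W)=0$, $A_X^*\V\subset H_0$ and
\begin{equation}\label{curvV}
\ip{R(X,\bar Y)V}{W}=g\big(T(X,V),\overline{T(Y,W)}\big).
\end{equation}
The K\"ahler nullity is integrable if and only if $A=0$.
\end{pro}
\pf
By lemma \ref{leaves} and \eqref{weight}, both $R(V,\bar W)$ and its adjoint map $H$ into $H_0$. By lemma \ref{spec}, (i) and (ii), they vanish on $H_0$. So $R(V,\bar W)=0$.

Lemma \ref{spec}, (i) now gives $R(X,\bar W)\V=0$ and $A_{A_X^*W}=0$. The first of these implies, by conjugation, that $R(V,\bar Y)E$ is orthogonal to $\V$. Then \eqref{curvV} follows from lemma \ref{ids}, (ii).

Fix $Z\in H$. The form $\gamma_{A_Z^*U}(V,W)$ is totally symmetric in $U,V,W$, by lemma \ref{spec}, (iii). Let $I\subset\V$ be the span of the values of $A$. The form vanishes for $U\perp I$. It also vanishes for $V\in I$, by lemma \ref{spec}, (ii) and $A_{A_Z^*U}=0$. Hence it is zero, that is $A_Z^*\V\subset H_0$.

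For $X,Y$ in $H$ we have $[X,Y]^\V=A_XY-A_YX$ and $[X,\bar Y]\in H\oplus\bar H$. So integrability means that $A$ is symmetric on $H$. But $A_XY=0$ if $X\in H_0$, and also if $Y\perp H_0$. A symmetric $A$ therefore vanishes.\qed

\pf[Proof of theorem \ref{special}]
Part (i) is proposition \ref{flat}, and (iii) is lemma \ref{siegel}. If $H_0=0$ at one point, then $H_0=0$ on a dense set by lemma \ref{nodal}, and $A=0$ by proposition \ref{flat}. So for (ii) we may assume $A=0$, which means that $\V$ is $D$-parallel on $M'$.

In a local frame the orthogonal projection onto $\V$ is then bounded, with bounded derivative. By lemma \ref{nodal}, almost every coordinate line avoids $M\setminus M'$. So the projection extends to a Lipschitz solution of the equation of parallelism, which is necessarily smooth. Let $F\subset E$ be its image. Identities proved on $M'$ extend to $M$ by continuity.

For $V\in F$ and $Y\in E$, the operator $R(V,\bar Y)$ preserves $F$ and $F^\perp$. Its image is orthogonal to $F$, so it vanishes on $F$. For $X\in F^\perp$, the vector $R(V,\bar Y)X=R(X,\bar Y)V+T(T(X,V),\bar Y)$ lies in both $F^\perp$ and $F$. Thus $R(\xi,\cdot)=0$ and $D_\xi T=0$ for every $\xi$ in the real bundle $F_\R$.

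Consider the connection $\hat D_x\xi=D_x\xi-T(x,\xi)=D_\xi x+[x,\xi]$ on $F_\R$. By the first Bianchi identity its curvature is
$$\hat R(x,y)\xi=-R(y,\xi)x-R(\xi,x)y+(D_\xi T)(x,y)=0 .$$
A $\hat D$-parallel section $\xi$ satisfies $\mathcal L_\xi=D_\xi$ on tensors, so it preserves $g$, $J$ and $F^\perp$. Two such sections commute, since $[\xi,\xi']=D_\xi\xi'=T(\xi,\xi')=0$.

Hence $M$ is locally $B\times\R^{2k}$, where $B$ is a leaf of $F^\perp$ and the structure is translation invariant. The leaf $B$ is K\"ahler because $T(F^\perp,F^\perp)=0$. Since $d\omega=0$, the functions $\omega(\xi,\xi')$ are constant, so $\omega=\omega_B+\omega_0$ in suitable linear coordinates. Also $J=J_B\oplus f$ for a map $f:B\to\mathcal S_k$.

Finally let $X$ be a $(1,0)$-field on $B$ and $V$ a translation invariant section of $F$. Then $D_V\bar X=0$, so $[\bar X,V]=D_{\bar X}V\in F$. This says that $f$ is holomorphic.\qed

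\pf[Proof of corollary \ref{ak2}]
By theorem \ref{main} it suffices to treat a special manifold in $\AK_2$. For $X,Y\in H$, the vanishing of \eqref{G2} gives $A_XY=A_YX$. So $A=0$ and $M$ is locally a Siegel fibration.

On $M'$ we have $(D_XN)(\cdot,\cdot,Y)=0$ for $Y\in H$, because $H$ is parallel. For $V\in\V$ we have $(D_XN)(\cdot,\cdot,V)=(D_VN)(\cdot,\cdot,X)=0$. So $DN=0$, and lemma \ref{siegel} gives $\nabla df=0$. Conversely, $DN=0$ implies that \eqref{G3} and \eqref{G2} vanish.\qed

\section{Dimension six}
Let $M^6$ be special, and consider a point of $M'$ where $A\ne0$. By proposition \ref{flat} and lemma \ref{spec}, (ii), the three bundles $\V$, $H_0$ and $H\cap H_0^\perp$ are non-zero, so they are lines. Choose unit sections $V,U,e$ of these, with dual coframe $\varphi,\psi,\theta$.

\begin{lema}\label{eqs}
Locally the frame can be chosen so that $\theta=\sqrt w\,dz$ for a complex function $z$ and a positive function $w$, and
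\begin{gather}
d\varphi+a\wedge\varphi+\alpha\,dz\wedge\psi-t\,d\bar z\wedge\bar\varphi=0,\label{e1}\\
d\psi+b\wedge\psi-\alpha\,d\bar z\wedge\varphi\in\operatorname{span}\{d\bar z\wedge dz,\ \bar\psi\wedge dz\}.\label{e2}
\end{gather}
Here $t$ is a function of $z$, and $\alpha,a,b$ are obtained from it as in the introduction.
\end{lema}
\pf
We know that $\ip{De}{V}=0$ and that $\ip{DU}{V}$ is a multiple of $\theta$. The form $\ip{DU}{e}$ is a combination of $\theta$ and $\psi$, because $H_0$ is preserved by $D_{\bar Z}$ and $D_V$. So $\theta\wedge d\theta=0$. By the Frobenius theorem and the existence of isothermal coordinates, $\theta=\sqrt w\,dz$ after a rotation of $e$.

Rotate $V$ and $U$ so that $N=t\,(dz\wedge\varphi)\otimes\varphi$ and $\ip{DU}{V}=\alpha\,dz$, with $t,\alpha>0$. Put $a=\ip{DV}V$ and $b=\ip{DU}U$. Then \eqref{e1} and \eqref{e2} are the first structure equations, and \eqref{curvV} gives
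$$da=(t^2+\alpha^2)\,dz\wedge d\bar z .$$
Using this in the exterior derivative of \eqref{e1}, we find
$$\big(d\alpha+\alpha(a-b)\big)\wedge dz\wedge\psi=(dt+2ta)\wedge d\bar z\wedge\bar\varphi .$$
The equations $D_{\bar Z}N=0$ and $D_VN=0$ say that $dt-2ta$ has type $(1,0)$ and vanishes on $V$. So the right hand side has type $(0,3)$, and both sides vanish.

It follows that $dt+2ta$ is a multiple of $d\bar z$. Hence $t$ is a function of $z$, and $a=\frac12(\bar\partial-\partial)\log t$. The formula for $da$ gives $\alpha^2=(\log t)_{z\bar z}-t^2$. The vanishing of the left hand side gives $b^{0,1}=\bar\partial\ell$, which determines the imaginary form $b$.\qed

\pf[Proof of theorem \ref{dimsix}]
A factor of type (A) or (B) has dimension at least six. The six-dimensional flag domains are $SU(2,1)/T^2$ and the twistor space of the real hyperbolic $4$-space. So we may assume that $M$ is special. On an open set where $A=0$ theorem \ref{special} applies. It remains to integrate the equations of lemma \ref{eqs}.

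For complex functions $u,v$ put
$$\varphi_0=dv+va+\alpha u\,dz-t\bar v\,d\bar z,\qquad \psi_0=du+ub-\alpha v\,d\bar z .$$
The definitions of $\alpha,a,b$ show that $(\varphi_0,\psi_0)$ satisfies \eqref{e1}, and that
\begin{equation}\label{e3}
d\psi_0+b\wedge\psi_0-\alpha\,d\bar z\wedge\varphi_0=\rho u\,dz\wedge d\bar z .
\end{equation}
The forms $\varphi$ and $\psi$ are closed on the fibres of $z$. So we can choose coordinates $u,v$ with
$$\varphi=\varphi_0+p\,dz+p'd\bar z,\qquad \psi=\psi_0+q\,dz+q'd\bar z .$$
Read \eqref{e1} and \eqref{e2} modulo $dz\wedge d\bar z$. They show that $p,p',q'$ are functions of $z$, and that $q=\overline{h_u}$ for some $h(z,u)$ holomorphic in $u$.

Replace $v$ by $v+\chi(z)$, where $\chi$ is a local solution of the elliptic equation $\chi_{\bar z}+a(\partial_{\bar z})\chi-t\bar\chi=p'$. This makes $p'=0$. Replacing $u$ by $u+p/\alpha$ then makes $p=0$, and \eqref{e1} forces $q'=0$. Thus $\varphi$ and $\psi$ are as in \eqref{six}.

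By \eqref{e1} and \eqref{e3}, the form
$$\Omega_0=\varphi_0\wedge\bar\varphi_0+\psi_0\wedge\bar\psi_0-\rho|u|^2dz\wedge d\bar z$$
is closed. Moreover $d(h\,d\bar z)=h_u\psi_0\wedge d\bar z+(h_z+\ell_zuh_u)\,dz\wedge d\bar z$. Therefore
$$-i\omega=\Omega_0+d(h\,d\bar z-\bar h\,dz)+\big(w+\rho|u|^2+|h_u|^2-2\operatorname{Re}(h_z+\ell_zuh_u)\big)dz\wedge d\bar z .$$
So $d\omega=0$ exactly when the last coefficient is a function $k(z)$. This gives \eqref{six}.

Conversely, start from \eqref{six}. The same computation shows that $d\omega=0$ and that \eqref{e1} holds. The form $d\psi$ has no $(0,2)$-part, so $N=t\,(dz\wedge\varphi)\otimes\varphi$. We have $D_{\bar Z}dz=0$, and \eqref{e1} gives $D_{\bar Z}\varphi=-a(\bar Z)\varphi$. Since $\bar\partial t=2ta^{0,1}$, it follows that $D_{\bar Z}N=0$.

For the last statement put $x=\operatorname{Re}z$, and let $t(x)$ be a local solution of
$$(\log t)''=4\big(t^2+e^{-8x^2}\big),\qquad t(0)=1 .$$
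Then $\alpha^2=e^{-8x^2}$ and $\rho=-4+t^2+2\alpha^2$, so $\rho<0$ on a small disc $\mathbb D$ around $0$. Take $h=0$, and choose $k>0$ so that $k|dz|^2$ is complete on $\mathbb D$. Then $w=k-\rho|u|^2\ge k$ on $\mathbb D\times\C^2$.

Along a curve of finite length, $z$ has finite length and stays in a compact subset of $\mathbb D$. The pair $(u,v)$ satisfies a linear differential equation with integrable coefficients, so it remains bounded. The metric is therefore complete.

Suppose that an open subset were a Siegel fibration. The fibre bundle $F$ is parallel and contains $\V$, so it contains $A_e^*V$, a non-zero multiple of $\partial_u$. By translation invariance $|N|^2=2t^2/w$ would be independent of $u$ on that subset. This is not so.\qed

\section{Einstein metrics}
Let $(e_i)$ be a unitary frame of $E$ and $S=\sum R(e_i,\bar e_i)$. Define non-negative Hermitian operators $P,Q$ on $E$ by
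$$\ip{QX}X=\sum_{i,j}|N(X,e_i,e_j)|^2,\qquad \ip{PX}X=\sum_{i,j}|N(e_i,e_j,X)|^2 .$$
Both have trace $|N|^2$. We regard the Ricci tensor as a Hermitian operator on $E$, and write $\Delta=\operatorname{tr}\nabla d$. The second formula below is the form taken in $\AK_3$ by Sekigawa's identity \cite{Se,ADM}.

\begin{lema}\label{bochner}
$\Ric=S-Q$ and $\frac12\Delta|N|^2=|DN|^2+\operatorname{tr}\big((\Ric+Q)(P+2Q)\big)$.
\end{lema}
\pf
By \eqref{Rg} and lemma \ref{ids}, (i),
$$\sum_i g(R^g(e_i,\bar e_i)X,\bar X)=\ip{(S+Q)X}X,\qquad \sum_i g(R^g(e_i,X)\bar X,\bar e_i)=-\ip{QX}X .$$
By the Riemannian Bianchi identity, $\Ric(X,\bar X)$ is the first sum plus twice the second. This proves the first formula.

Since $D_{\bar Z}N=0$, the Ricci identity gives $\sum D^2_{\bar e_i,e_i}N=-S\cdot N$. On functions $\frac12\Delta=\sum D^2_{e_i,\bar e_i}$. So $\frac12\Delta|N|^2=|DN|^2+\operatorname{tr}(S(P+2Q))$.\qed

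The next statement also follows from \cite[Thm.~1.2]{N1}; we include a direct proof.

\begin{lema}\label{notE}
Manifolds of types (A) and (B) are not Einstein.
\end{lema}
\pf
Take the $e_i$ to be unit root vectors $e_\beta$, and fix a root $\delta$ of degree $-2$. The curvature acts on $e_\delta$ as it does in the homogeneous model, where $R(e_\beta,\bar e_\beta)=-\operatorname{ad}[e_\beta,\bar e_\beta]$. Since $\B(e_\beta,\bar e_\beta)=1/\beta(\zeta)$,
$$\ip{Se_\delta}{e_\delta}=\sum_\beta c_\beta,\qquad c_\beta=-\frac{(\beta,\delta)}{\beta(\zeta)} .$$
If $\beta$ has degree $-2$, then $\beta+\delta$ is not a root and $\beta(\zeta)<0$. So $c_\beta\ge0$ and $T(e_\delta,e_\beta)=0$. In particular $c_\delta>0$.

If $\beta$ has degree $1$, then $\beta-\delta$ is not a root and $\beta(\zeta)>0$, so again $c_\beta\geq 0$. The invariance of $\B$ and $[e_\delta,\bar e_\beta]=0$ give
$$|T(e_\delta,e_\beta)|^2=\Big(1-\frac{\beta(\zeta)}{|\delta(\zeta)|}\Big)c_\beta\le c_\beta .$$
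Hence $\Ric(e_\delta,\bar e_\delta)\ge c_\delta>0$. An Einstein metric would thus have $\Ric>0$. This contradicts lemma \ref{bochner}, because $N$ is parallel and non-zero.\qed

\pf[Proof of corollary \ref{einstein}]
By theorem \ref{main} and lemma \ref{notE}, $M$ is special. As it is not K\"ahler, $\V\ne0$ on $M'$. By \eqref{curvV} we have $\ip{SV}V=\ip{QV}V$ for $V\in\V$. So the Einstein constant is zero, and lemma \ref{bochner} gives
$$\Delta|N|^2\ge4\operatorname{tr}Q^2\ge\tfrac4n|N|^4 .$$
Cheng and Yau \cite{CY} showed that on a complete manifold with Ricci curvature bounded below, a function $u\ge0$ with $\Delta u\ge cu^2$, $c>0$, vanishes identically. Since $N\ne0$, the metric is incomplete.\qed

\end{document}
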